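\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}^+}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{quest}{Question}

\title[Factorization on NC operator balls]{Blaschke-Singular-Outer Factorization on Every Non-commutative Operator Ball}
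\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A bounded analytic function in the unit disk is the product of a Blaschke product, a singular inner function and an outer function. Jury, Martin and Shamovich extended this theorem to the non-commutative row ball, using the Beurling theorem for the full Fock space.

We prove that a unique Blaschke-Singular-Outer factorization exists on the non-commutative unit ball of every finite-dimensional operator space, including the non-commutative polydisk. The Blaschke factor depends only on the zero variety. It divides every bounded function that vanishes on this variety, and the division is contractive into a Hardy space defined by pluriharmonic majorants. We deduce that every holomorphic left factor of a bounded function has exactly the zeroes of a bounded function, and we obtain a Nullstellensatz and a Blaschke condition on every operator ball.
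\end{abstract}

\maketitle

\section{Introduction}

The classical theory of F.~Riesz and Smirnov writes a non-zero function in a Hardy space $H^p(\D)$ of the unit disk as
$$ f = b\cdot s\cdot o, $$
with $b$ a Blaschke product, $s$ singular inner and $o$ outer \cite{Duren}. Much of its power comes from two facts: $b$ is determined by the zeroes of $f$, and any other function with these zeroes can be divided by $b$ without increasing its norm. We will recognize the factors by an extremal property. A unit vector $\theta\in H^p(\D)$ is a Blaschke product exactly when
$$ \|\theta q\|_p\geq |q(0)| $$
for every analytic $q$, and it is inner exactly when this holds for every $q$ in the Smirnov class $N^+$. In several commuting variables the theory breaks down. On the polydisk, even the zero sets of $H^p$ depend on $p$ \cite{Rudin,Miles}.

One non-commutative (NC) domain is known to behave like the disk. This is the row ball (or its transpose, the column ball), whose bounded NC functions are the left multipliers of the full Fock space. Popescu, Arias--Popescu and Davidson--Pitts proved a Beurling theorem and an inner-outer factorization for the Fock space \cite{Pop-char,AP,DP}. Jury, Martin and Shamovich \cite{JMS} then split off a Blaschke factor determined by the directional zeroes. These arguments use wandering subspaces of a row isometry.

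The row ball belongs to a large family. Given linearly independent Hilbert space operators $E_1,\dots,E_d$, the associated \emph{NC operator ball} is
$$ \B := \Big\{ Z=(Z_1,\dots,Z_d) \ \Big| \ \|Z\|:=\Big\|\sum_j E_j\otimes Z_j\Big\|<1\Big\}, $$
where the $Z_j$ are square matrices or, as in \cite{JMS}, operators on a separable Hilbert space. These are the matrix unit balls of all finite-dimensional operator spaces. A basic example is the NC polydisk, $\max_j\|Z_j\|<1$. Their function algebras are studied in \cite{SS1,SS2,ST,KS}. In general no substitute for the Fock space is available, and even the backward shifts can be unbounded on $H^\infty(\B)$ \cite{SS2}. The purpose of this paper is to show that the factorization theory nevertheless holds on all of them.

Let $\cO$ be the algebra of NC functions on $\B$ that are bounded on $r\B$ for each $r<1$. The \emph{NC variety} of $F\in\cO$ is
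$$ \Sing(F):=\{(Z,y)\ |\ Z\in\B,\ y\neq 0,\ y^*F(Z)=0\}. $$
We say that $G$ \emph{vanishes on} $\Sing(F)$ if $\Sing(F)\subseteq\Sing(G)$. We call $F$ \emph{zero-free} if it is invertible in $\cO$; this turns out to be equivalent to $\Sing(F)=\emptyset$. Besides $H^\infty$, we use the space $H^2$ of all $G\in\cO$ for which $G(Z)G(Z)^*\leq \re H(Z)$ for some $H\in\cO$. The least possible value of $\re H(0)$ is $\|G\|_2^2$. For the column ball, $H^2$ is the Fock space.

Throughout, $p\in\{2,\infty\}$. A unit vector $B\in H^p$ is \emph{$p$-Blaschke} if $\|BQ\|_p\geq|Q(0)|$ for all $Q\in\cO$. A zero-free unit vector of $H^2$ is \emph{singular inner} if the same inequality, with $p=2$, holds for all $Q$ in an NC Smirnov class. A zero-free $O\in H^2$ is \emph{outer} if $\det O$ restricts to a classical outer function on every analytic disk of matrices in $\B$. For $d=1$ these are the usual notions.

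\begin{thm*}[NC Blaschke-Singular-Outer factorization, Theorem \ref{BSO}]
Let $\B$ be any NC operator ball. Every non-zero $F\in H^p$ can be written as
$$F=B\cdot S\cdot O,$$
where $B\in H^p$ is $p$-Blaschke with $\Sing(B)=\Sing(F)$, $S\in H^2$ is singular inner and $O\in H^2$ is outer. One has $\|O\|_2\leq\|SO\|_2\leq\|F\|_p$, and the three factors are unique up to unimodular constants.
\end{thm*}

The Blaschke factor is attached to the variety rather than to the function, and it exists without any growth assumption on a defining function.

\begin{thm*}[Contractive zero divisors, Theorem \ref{divisor}]
Let $0\neq F\in\cO$, and suppose that some non-zero element of $H^p$ vanishes on $\Sing(F)$. Then there is a $p$-Blaschke function $B$, unique up to a unimodular constant, with $\Sing(B)=\Sing(F)$. Every $G\in H^p$ that vanishes on $\Sing(F)$ has the form $G=BQ$ with $\|Q\|_2\leq\|G\|_p$.
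\end{thm*}

We also prove a Nullstellensatz (Theorem \ref{null}) and a Blaschke condition (Theorem \ref{blaschkecond}) on every ball. The latter contains the sharp inequality
$$ |G(0)|\leq\|G\|_2\,r_1\cdots r_n $$
for $G=F_1\cdots F_n$, where $F_k\in\cO$ is singular at a point of norm $r_k$. The corresponding statement for commuting variables is false.

Two comments on the statements are in order. First, $H^2$ cannot be avoided even when $F$ is bounded: on the NC bidisk, no choice of bounded function for a given variety makes all the quotients bounded (Example \ref{sharp}). Second, on the row and column balls our $B$ is the Blaschke factor of \cite{JMS}, but our definition of outer is function-theoretic. Cyclic vectors of the Fock space are outer in our sense, and we do not claim the converse (Section \ref{sec:fock}).

The closest earlier result for general balls is due to Kumar and Sampat \cite{KS}. When the $E_j$ are matrices and $F$ is contractive with $F(0)\neq0$, they split a unitary realization of $F$ to obtain $F=Gb$, with both factors contractive and $G$ pointwise invertible. Their $b$ is extremal among the splittings of the chosen realization. Independence of the realization, singular and outer factors, and a Blaschke condition are obtained there for the column ball. The theorems above involve no realization and produce one divisor for all functions with given zeroes. For the row ball, the Nullstellensatz is due to Augat, Martin and Shamovich \cite{AMS}.

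Several ingredients have classical sources. Extremal functions as contractive divisors come from Hedenmalm's work on the Bergman space \cite{Hed}, and division by means of co-analytic Toeplitz operators goes back to Havin \cite{Havin}. Hardy spaces defined by pluriharmonic majorants were introduced by Lumer \cite{Lumer}. On the row ball, such majorants and the related quotient representations appear in \cite{Pop-maj,JM}. (The Hardy spaces of \cite{PV}, defined by unitary integrals, are different.) What links these ideas here is a way of splicing two points of $\B$ along a single vector, which resembles the cascade connection of linear systems. The spliced point stays in $\B$ by the operator space axioms alone, and this replaces the Beurling theorem.

\subsection{Outline}
Section \ref{sec:prelim} introduces the Hardy spaces. Section \ref{sec:szego} contains the splicing lemma and a Szeg\H{o}-type extremal theorem, from which the remaining results follow. Varieties and Blaschke functions are treated in Section \ref{sec:var}, the factorization theorem in Section \ref{sec:bso}, and the Blaschke condition in Section \ref{sec:cond}. Examples are collected in Section \ref{sec:examples}.

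\section{Preliminaries: Hardy spaces of an NC operator ball}\label{sec:prelim}

We use the norm $\|Z\|=\|\sum E_j\otimes Z_j\|$ also for tuples of operators between different Hilbert spaces. Operations on tuples are performed entrywise; thus $Zy=0$ means that $Z_jy=0$ for all $j$. One has
\begin{equation}\label{ruan}
\|AZA'\|\leq\|A\|\,\|Z\|\,\|A'\|,\qquad \|Z\oplus W\|=\max(\|Z\|,\|W\|).
\end{equation}
For $n\in\N\cup\{\infty\}$, the \emph{level} $\B_n$ consists of the points of $\B$ acting on an $n$-dimensional space, and $\B_\N$ is the union of the finite levels.

An NC function on $\B_\N$ is a graded matrix-valued function that respects direct sums and similarities. By \cite[Theorem 7.21]{KVV}, an NC function that is bounded on each $r\B_\N$, $r<1$, is the sum of a unique power series
$$ F=\sum_\alpha \hat F_\alpha z^\alpha, $$
indexed by the words in $d$ letters, whose homogeneous expansion converges absolutely and uniformly on each $r\B_\N$. So $\cO$ is a subalgebra of the formal power series, and it has no zero divisors. Write $\|F\|_\infty$ for the supremum norm over $\B_\N$, and put $\Phi_rF(z):=F(rz)$. A formal series lies in $\cO$ if and only if $\Phi_rF\in H^\infty$ for all $r<1$. The norms $\|\Phi_rF\|_\infty$ make $\cO$ a Fr\'echet algebra in which the polynomials are dense. By the Cauchy estimates, bounded subsets of $\cO$ are relatively compact, and on them convergence in $\cO$ is the same as convergence of coefficients.

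The homogeneous expansion also converges at points $Z\in\B_\infty$. Indeed, if $P_n\uparrow I$ are finite rank projections, then $\|P_nZP_n\|\leq\|Z\|$, and polynomials in $P_nZP_n$ converge strongly. It follows that $F(P_nZP_n)\to F(Z)$ strongly for $F\in\cO$.

Let $\cO^\times$ be the group of zero-free functions. If $\|c\|_\infty\leq1$ and $c(0)=0$, the one-variable Schwarz lemma gives $\|c(Z)\|\leq\|Z\|$. Hence $1-c\in\cO^\times$.

Finally, the operators $E_j^*$ define the \emph{reflected ball} $\B^\sharp=\{(Z_1^*,\dots,Z_d^*)\,|\,Z\in\B\}$. The formula $F^\sharp(Z_1^*,\dots,Z_d^*):=F(Z)^*$ defines a conjugate-linear anti-isomorphism of $\cO(\B)$ onto $\cO(\B^\sharp)$.

\subsection{Four norms}

We begin with a more flexible definition of the norm of $H^2$. Corollary \ref{majorant} shows that it agrees with the one in the introduction.

\begin{defn}
An \emph{$\infty$-pair} is a pair $(Z,y)$ with $Z\in\B$ and $\|y\|\leq1$. It is a \emph{$2$-pair} if also $Zy=0$. A \emph{$p$-triple} $(Z,y,v)$ consists of a $p$-pair $(Z,y)$ and a vector $v$ with $\|v\|\leq 1$ and $v^*Z=0$. Its \emph{functional} is $G\mapsto y^*G(Z)v$. For $G\in\cO$ put
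$$ \|G\|_p:=\sup_{p\text{-pairs}}\|y^*G(Z)\|,\qquad [G]_p:=\sup_{p\text{-triples}}|y^*G(Z)v|, $$
and let $H^p:=\{G\in\cO\,|\,\|G\|_p<\infty\}$.
\end{defn}

Compression to finite-dimensional subspaces containing $y$ and $v$ shows that both suprema can be computed on $\B_\N$. Clearly
$$[G]_2\leq[G]_p\leq\|G\|_p\leq\|G\|_\infty .$$

\begin{lemma}\label{basic}
Let $G\in\cO$.
\begin{enumerate}
\item $\|G(Z)\|\leq [G]_2/(1-\|Z\|)$ for all $Z\in\B$.
\item $\|G\|_2^2=|G(0)|^2+\|G-G(0)\|_2^2$.
\item The closed unit ball of $H^p$ is compact for convergence of coefficients, and on it this convergence implies convergence in $\cO$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $2$-triple $(0,1,1)$ gives $|G(0)|\leq[G]_2$. Let $Z\in\B$ act on $\cH$, let $y,v\in\cH$ be unit vectors, and choose $\epsilon>0$ with $(1+\epsilon^2)\|Z\|<1$. On $\C\oplus\cH\oplus\C$ put
$$ Z':=AZA',\qquad A:=\begin{pmatrix}\epsilon y^*\\ I\\ 0\end{pmatrix},\qquad A':=\begin{pmatrix}0& I&\epsilon v\end{pmatrix}, $$
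and let $y':=(1,0,0)$ and $v':=(0,0,1)$. Then $(Z',y',v')$ is a $2$-triple by \eqref{ruan}. Since $A'A=I$ and $y'\perp v'$,
\begin{equation}\label{border}
y'^*G(Z')v'=\epsilon^2\,y^*\big(G(Z)-G(0)I\big)v .
\end{equation}
Optimizing in $\epsilon$ gives $\|G(Z)-G(0)I\|\leq\frac{\|Z\|}{1-\|Z\|}[G]_2$, and (1) follows.

If $(Z,y)$ is a $2$-pair, then $(G(Z)-G(0)I)y=0$. So the rows $G(0)y^*$ and $y^*(G(Z)-G(0)I)$ are orthogonal, which proves (2). By (1) the unit ball of $H^p$ is bounded in $\cO$, and it is closed there by the definition of the norm. This proves (3).
\end{proof}

\subsection{Pluriharmonic majorants}

The norms $[\,\cdot\,]_p$ and $\|\cdot\|_p$ differ only by a zero-free factor.

\begin{prop}\label{smirnov}
Let $G\in\cO$ with $[G]_p\leq1$. There is a $c\in H^\infty$ with $\|c\|_\infty\leq1$ and $c(0)=0$ such that $H:=(1+c)(1-c)^{-1}$ satisfies
\begin{equation}\label{maj}
|y^*G(Z)x|^2\leq\re\, x^*H(Z)x
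\end{equation}
for all $p$-pairs $(Z,y)$ and all vectors $x$. Consequently $\|G(1-c)\|_p\leq1$.
\end{prop}

\begin{proof}
It suffices to work at finite levels. For $Z\in\B_n$ and $y,v\in\C^n$ put
$$k(Z,y,v):=(y^*Z^\alpha v)_{\alpha\neq\emptyset}.$$
By taking direct sums, these families form a complex vector space $\cK$. Each $k\in\cK$ has the form $k(Z,x,x)$. Indeed, by \eqref{border} a non-zero $k$ is a positive multiple of $k(Z',y',v')$ for a $2$-triple, and $k(Z',y',v')=k(Z',y'+v',y'+v')$. Define
$$ q(k):=\inf\big\{\|x\|^2-|y^*G(Z)x|^2\ \big|\ (Z,y)\text{ a $p$-pair},\ k(Z,x,x)=k\big\}. $$
The set is non-empty, because $y=0$ is allowed. Evidently $q(tk)=tq(k)$ for $t>0$.

Given two competitors $(Z^{(i)},y_i,x_i)$, put $Z=Z^{(1)}\oplus Z^{(2)}$, $x=x_1\oplus x_2$ and $y=t_1y_1\oplus t_2y_2$. For a suitable unit vector $(t_1,t_2)\in\C^2$,
$$ |y^*G(Z)x|^2=\sum_i|y_i^*G(Z^{(i)})x_i|^2 .$$
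Hence $q$ is subadditive.

Next suppose that $k(Z,x,x)=0$ and $x\neq0$. Let $\cM$ be the span of all $Z^\alpha x$, together with $y$ if $p=2$. In both cases $\cM$ is invariant, and $Z_j\cM$ lies in the span of the vectors $Z^\alpha x$ with $\alpha\neq\emptyset$, which is orthogonal to $x$. So $(Z|_\cM,P_\cM y,x/\|x\|)$ is a $p$-triple, and $|y^*G(Z)x|\leq\|x\|$. Thus $q(0)=0$. Subadditivity now shows that $q$ never takes the value $-\infty$, so $q$ is a sublinear functional.

By the Hahn--Banach theorem there is a complex-linear functional $\Lambda$ on $\cK$ with $-\re\Lambda\leq q$. Define matrices $H(Z)$ by
$$ y^*H(Z)v:=y^*v+\Lambda(k(Z,y,v)). $$
If $AZ=WA$, then $k(Z,A^*y,v)=k(W,y,Av)$, so that $AH(Z)=H(W)A$. Therefore $H$ is an NC function. Moreover $H(0)=1$, and $-\re\Lambda\leq q$ gives \eqref{maj}. In particular $\re H\geq0$, so $c:=(H-1)(H+1)^{-1}$ is a contractive NC function vanishing at $0$. Finally, putting $x=(I-c(Z))u$ in \eqref{maj} gives
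$$ |y^*G(Z)(I-c(Z))u|^2\leq\|u\|^2-\|c(Z)u\|^2\leq\|u\|^2. \qedhere $$
\end{proof}

\begin{cor}\label{majorant}
One has $\|G\|_2\leq1$ if and only if $G(Z)G(Z)^*\leq\re H(Z)$ on $\B$ for some $H\in\cO$ with $H(0)=1$. In this case $H=(1+c)(1-c)^{-1}$ with $\|c\|_\infty\leq 1$ and $c(0)=0$, and $\|(1-c)G\|_\infty\leq1$.
\end{cor}

\begin{proof}
If $H$ exists and $(Z,y)$ is a $2$-pair, then $\|y^*G(Z)\|^2\leq\re\,y^*H(Z)y=\|y\|^2$. Conversely, $\|G\|_2$ equals $[G^\sharp]_\infty$ computed on $\B^\sharp$. Apply Proposition \ref{smirnov} to $G^\sharp$ and reflect back. For the last statement, let $c$ be the Cayley transform of $H$ and use the identity $(1-c)(\re H)(1-c)^*=1-cc^*$.
\end{proof}

\section{Splicing and an NC Szeg\H{o} theorem}\label{sec:szego}

The backward shifts act on formal series by
$$ R_\beta^*G:=\sum_\alpha\hat G_{\alpha\beta}z^\alpha,\qquad L_\alpha^*G:=\sum_\beta\hat G_{\alpha\beta}z^\beta . $$
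For linear functionals $\phi,\psi$ and a polynomial $G$, define the co-analytic Toeplitz operators
\begin{equation}\label{toeplitz}
T_\phi G:=\sum_\beta\phi(R_\beta^*G)\,z^\beta,\qquad T^\psi G:=\sum_\alpha\psi(L_\alpha^*G)\,z^\alpha .
\end{equation}

\begin{lemma}[Splicing]\label{splice}
Let $\phi$ be the functional of a $p$-triple and $\psi$ the functional of a $2$-triple. Then $T_\phi$ and $T^\psi$ extend to continuous operators on $\cO$, and for all $G\in\cO$,
$$ \|T_\phi G\|_2\leq\|G\|_p,\qquad [T^\psi G]_p\leq[G]_p . $$
\end{lemma}

\begin{proof}
Let $(Z,y,v)$ be a $p$-triple on $\cH$, let $(W,\eta)$ be a $2$-pair on $\cJ$, and let $u\in\cJ$ with $\|u\|\leq1$. Put $\phi(G)=y^*G(Z)v$ and $\psi(G)=\eta^*G(W)u$. By homogeneity we may assume that $v$ and $\eta$ are unit vectors. Identify both of them with one vector $e$, so that $\cH$ and $\cJ$ become subspaces of
$$ (\cH\ominus\C e)\oplus\C e\oplus(\cJ\ominus\C e). $$
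Extend $Z$ and $W$ by zero. Since $v^*Z=0$ and $W\eta=0$, their sum has the form
$$ X:=Z+W=\begin{pmatrix}Z_0&a&0\\0&0&b\\0&0&W_0\end{pmatrix}. $$
This is the direct sum of the rectangular tuples $Z:\cH\to\cH\ominus\C e$ and $W:\cJ\ominus\C e\to\cJ$. Hence $X\in\B$ by \eqref{ruan}. Also $Xy=Zy$ and $u^*X=u^*W$. So $(X,y)$ is a $p$-pair, and $(X,y,u)$ is a $p$-triple whenever $(W,\eta,u)$ is a $2$-triple.

Since $W_iZ_j=0$ for all $i,j$, we have $X^\gamma=\sum_{\alpha\beta=\gamma}Z^\alpha W^\beta$. Furthermore $(Z^\alpha)^*y\in\cH$, $W^\beta u\in\cJ$ and $P_\cH P_\cJ=ee^*$, so that $y^*Z^\alpha W^\beta u=\phi(z^\alpha)\psi(z^\beta)$. Therefore, for polynomials $G$,
\begin{equation}\label{spliceid}
y^*G(X)u=\eta^*(T_\phi G)(W)u=y^*(T^\psi G)(Z)v .
\end{equation}
Taking the supremum over $(W,\eta,u)$, respectively over $(Z,y,v)$, gives the two inequalities for polynomials.

If $\|Z\|<t<1$ and $\phi'$ is the functional of $(Z/t,y,v)$, then $\Phi_tT_\phi=T_{\phi'}\Phi_t$. Thus $\|\Phi_tT_\phi G\|_2\leq\|\Phi_tG\|_\infty$ for polynomials $G$. By Lemma \ref{basic}(1), $T_\phi$ is continuous for the topology of $\cO$, and so it extends to $\cO$. The same argument applies to $T^\psi$. By continuity \eqref{spliceid} holds for all $G\in\cO$, and hence so do the inequalities.
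\end{proof}

For small $\epsilon>0$, the functional $\psi(G)=\epsilon\hat G_j$ comes from a $2$-triple on $\C^2$: take $W_j=\left(\begin{smallmatrix}0&\epsilon\\0&0\end{smallmatrix}\right)$, all other $W_i=0$, and the standard basis vectors. Here $T^\psi=\epsilon R_j^*$ and $T_\psi=\epsilon L_j^*$. It follows that all backward shifts act continuously on $\cO$, that \eqref{toeplitz} holds for all $G\in\cO$, and that
\begin{equation}\label{shiftbound}
[R_\beta^*G]_p\leq C_\beta[G]_p .
\end{equation}
Comparing coefficients gives the product rules
\begin{align}
R_\beta^*(FQ)&=\sum_{\mu\nu=\beta}\hat Q_\nu\,R_\mu^*F+F\,(R_\beta^*Q-\hat Q_\beta),\label{leibR}\\
L_\alpha^*(FQ)&=\sum_{\mu\nu=\alpha}\hat F_\mu\,L_\nu^*Q+(L_\alpha^*F-\hat F_\alpha)\,Q.\notag
\end{align}
Consequently, for $F,Q\in\cO$,
\begin{align}
T_\phi(FQ)-(T_\phi F)Q&=\sum_\beta\phi\big(F(R_\beta^*Q-\hat Q_\beta)\big)z^\beta,\label{defectR}\\
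T^\psi(FQ)-F\,T^\psi Q&=\sum_\alpha\psi\big((L_\alpha^*F-\hat F_\alpha)Q\big)z^\alpha.\label{defectL}
\end{align}

\begin{defn}
A linear subspace $\cC\subseteq\cO$ is \emph{admissible} if $1\in\cC$, $\cC\cdot H^\infty\subseteq\cC$, and $R_\beta^*\cC\subseteq\cC$ for every word $\beta$.
\end{defn}

In particular $\cO$ itself is admissible. The next theorem is the core of the paper.

\begin{thm}[NC Szeg\H{o} theorem]\label{szego}
Let $\cC$ be admissible, let $0\neq F\in\cO$, and suppose that
$$ \delta:=\inf\{\|FQ\|_p\ |\ Q\in\cC,\ Q(0)=1\}<\infty. $$
Then $\delta>0$, and
\begin{equation}\label{weak}
[FQ]_p\geq\delta|Q(0)|,\qquad Q\in\cC.
\end{equation}
There is a $U\in\cO$ with $U(0)=1/\delta$ whose formal inverse $U^{-1}$ has the following properties.
\begin{enumerate}
\item If $Q\in\cC$ and $FQ\in H^p$, then $U^{-1}Q\in H^2$ and $\|U^{-1}Q\|_2\leq\|FQ\|_p$.
\item For every minimizing sequence $(Q_n)$, one has $U^{-1}Q_n/\delta\to1$ in $H^2$ and $Q_n/\delta\to U$ in $\cO$. In particular $\|FU\|_p\leq1$.
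\item If $F$ is a polynomial, then $U^{-1}$ is a polynomial of degree at most $\deg F$.
\end{enumerate}
\end{thm}

\begin{proof}
If $Q(0)=1$, then $FQ$ and $F$ have the same homogeneous part of lowest degree. The coefficient functionals are bounded on $H^p$ by Lemma \ref{basic}, so $\delta>0$. If $[FQ]_p<\infty$, Proposition \ref{smirnov} provides a $c$ with $\|FQ(1-c)\|_p\leq[FQ]_p$. Since $Q(1-c)\in\cC$ takes the value $Q(0)$ at the origin, \eqref{weak} follows.

Let $V\subseteq\cC$ be a finite-dimensional subspace containing $1$. Let $K\subseteq V^*$ be the set of functionals $Q\mapsto\phi(FQ)$, where $\phi$ ranges over the functionals of $p$-triples. This set is balanced, and weighted direct sums of triples show that it is convex. Moreover
$$\sup_{f\in K}|f(Q)|=[FQ]_p,$$
which is non-zero for $Q\neq0$. Hence $K$ spans $V^*$ and is a neighbourhood of $0$. By \eqref{weak} and the separation theorem, the functional $Q\mapsto\delta Q(0)$ lies in the closure of $K$. So its multiples by $t\in(0,1)$ lie in $K$. Thus for each index $i=(V,t)$ there is a $p$-triple whose functional $\phi_i$ satisfies
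$$ \phi_i(FQ)=t\delta\,Q(0),\qquad Q\in V. $$

Direct the indices by letting $V$ increase and $t\uparrow1$, and write $T_i:=T_{\phi_i}$. Then $(T_iF)(0)\to\delta$. If $Q\in\cC$, each $R_\beta^*Q-\hat Q_\beta$ belongs to $\cC$ and vanishes at $0$. By \eqref{defectR},
\begin{equation}\label{eventually}
\text{each coefficient of }\ T_i(FQ)-(T_iF)Q\ \text{ is eventually zero.}
\end{equation}

Fix $Q_0\in\cC$ with $Q_0(0)=1$ and $FQ_0\in H^p$. The net $T_i(FQ_0)$ is bounded in $H^2$ by Lemma \ref{splice}. After passing to a subnet, it converges coefficientwise. By \eqref{eventually} so does $(T_iF)Q_0$. Since $Q_0$ is formally invertible, $T_iF$ converges coefficientwise to a formal series $O$ with $O(0)=\delta$. Put $U:=O^{-1}$. By \eqref{eventually} again, $T_i(FQ)\to OQ$ coefficientwise for every $Q\in\cC$. Lemmas \ref{splice} and \ref{basic}(3) now give (1). Statement (3) holds because $\deg T_iF\leq\deg F$.

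Let $(Q_n)$ be a minimizing sequence and put $u_n:=OQ_n/\delta$. Then $u_n(0)=1$, and $\limsup\|u_n\|_2\leq1$ by (1). Lemma \ref{basic}(2) shows that $u_n\to1$ in $H^2$, and hence in $\cO$. For each $r<1$ and all large $n$, $\Phi_ru_n$ is therefore invertible in $H^\infty$, and
$$ \Phi_rU=\delta^{-1}(\Phi_rQ_n)(\Phi_ru_n)^{-1}\in H^\infty . $$
Thus $U\in\cO$, and $Q_n/\delta=Uu_n\to U$ in $\cO$. Finally, $\|FU\|_p\leq\liminf\|FQ_n\|_p/\delta=1$.
\end{proof}

Call $\Theta\in H^p$ \emph{$(p,\cC)$-extremal} if $\|\Theta\|_p=1$ and $\|\Theta Q\|_p\geq|Q(0)|$ for all $Q\in\cC$.

\begin{cor}\label{extremal}
Let $\cC$ be admissible.
\begin{enumerate}
\item If $\Theta$ is $(p,\cC)$-extremal, then $\|Q\|_2\leq\|\Theta Q\|_p$ for all $Q\in\cC$.
\item If $\Theta$ and $\Theta Q$ are both $(p,\cC)$-extremal and $Q,Q^{-1}\in\cC$, then $Q$ is a unimodular constant.
\item If, in Theorem \ref{szego}, $\cC$ is an algebra and $U\in\cC$, then $FU$ is $(p,\cC)$-extremal.
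\end{enumerate}
\end{cor}

\begin{proof}
For $F=\Theta$ we have $\delta=1$, and the constant sequence $1$ is minimizing. So $U=1$, which gives (1). In (2), we have $\|Q\|_2\leq1$ by (1), and $|Q(0)|^{-1}\leq\|\Theta Q\cdot Q^{-1}\|_p=1$. Now apply Lemma \ref{basic}(2). In (3), $\|FUQ\|_p\geq\delta|U(0)Q(0)|=|Q(0)|$ for $Q\in\cC$, while $\|FU\|_p\leq1$.
\end{proof}

\section{NC varieties and Blaschke functions}\label{sec:var}

\begin{defn}
A function is \emph{$p$-Blaschke} if it is $(p,\cO)$-extremal.
\end{defn}

\begin{prop}\label{riesz}
Every non-zero $F\in H^p$ factors as $F=BG$, where $B$ is $p$-Blaschke, $G\in H^2$ is zero-free and $\|G\|_2\leq\|F\|_p$. The factorization into a $p$-Blaschke function and a zero-free function is unique up to a unimodular constant.
\end{prop}

\begin{proof}
Apply Theorem \ref{szego} with $\cC=\cO$. Part (1) with $Q=1$ shows that $G:=U^{-1}\in H^2$ and $\|G\|_2\leq\|F\|_p$. So $G$ and $G^{-1}=U$ both belong to $\cO$. By Corollary \ref{extremal}, $B:=FU$ is $p$-Blaschke and the factorization is unique.
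\end{proof}

\begin{thm}[Nullstellensatz]\label{null}
Let $F,G\in\cO$ with $F\neq0$. Then $G$ vanishes on $\Sing(F)$ if and only if $G\in F\cO$. In particular, $F$ is zero-free if and only if $\Sing(F)=\emptyset$.
\end{thm}

\begin{proof}
We first show that $F\cO$ is closed. Suppose that $FQ_n$ converges in $\cO$, and fix $0<r<1$. By Proposition \ref{riesz}, $\Phi_rF=BA$ with $B$ an $\infty$-Blaschke function and $A\in\cO^\times$. Corollary \ref{extremal}(1) gives
$$ \|A\,\Phi_r(Q_n-Q_m)\|_2\leq\|\Phi_r(FQ_n-FQ_m)\|_\infty . $$
So $A\,\Phi_rQ_n$ converges in $\cO$, and hence so does $\Phi_rQ_n$. As $r$ is arbitrary, $Q_n$ converges in $\cO$. Thus $F\cO$ is closed.

Suppose that $G\notin F\cO$. There is a continuous functional $\phi$ on $\cO$ that annihilates $F\cO$ but not $G$, and $|\phi(Q)|\leq C\|\Phi_rQ\|_\infty$ for some $r<1$. Let $X$ be the direct sum of a countable family of points that is dense in every level of $r\B_\N$. Then $\|X\|\leq r$ and $\|Q(X)\|=\|\Phi_rQ\|_\infty$. Extend $Q(X)\mapsto\phi(Q)$ to a bounded functional on all operators on the space of $X$. A bounded functional on a unital $C^*$-algebra is a coefficient of a unital $*$-representation $\pi$. So
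$$ \phi(Q)=y^*\pi(Q(X))v=y^*Q(Z)v,\qquad Z:=(\pi(X_1),\dots,\pi(X_d)), $$
and $\|Z\|\leq r$ because $\pi$ is completely contractive. Restrict $Z$ to the closed span of the vectors $Z^\alpha v$, which is separable, and replace $y$ by its projection onto this span. Then $y^*F(Z)=0$ and $y^*G(Z)\neq0$, so $G$ does not vanish on $\Sing(F)$.

The converse is clear. For the last statement take $G=1$, and note that a right inverse of a formal power series is also a left inverse.
\end{proof}

\begin{thm}[Contractive zero divisors]\label{divisor}
Let $0\neq F\in\cO$, and suppose that some non-zero element of $H^p$ vanishes on $\Sing(F)$. Then there is a $U\in\cO^\times$ such that $B:=FU$ is $p$-Blaschke. Up to a unimodular constant, $B$ is the only $p$-Blaschke function with $\Sing(B)=\Sing(F)$. Every $G\in H^p$ that vanishes on $\Sing(F)$ has the form $G=BQ$ with $\|Q\|_2\leq\|G\|_p$.
\end{thm}

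\begin{proof}
By Theorem \ref{null} there is a $Q\in\cO$ with $0\neq FQ\in H^p$. Let $\beta$ be a word of least length with $\hat Q_\beta\neq0$, and put $Q':=R_\beta^*Q$. Then $Q'(0)\neq0$, and $FQ'=R_\beta^*(FQ)$ by \eqref{leibR}. So $[FQ']_p<\infty$ by \eqref{shiftbound}, and $FQ'(1-c)\in H^p$ for some $c$ as in Proposition \ref{smirnov}. Thus $\delta<\infty$ for $\cC=\cO$. Let $U$ be given by Theorem \ref{szego}. By Corollary \ref{extremal}(3), $B=FU$ is $p$-Blaschke.

We must show that $B$ has no extraneous zeroes, that is, $U\in\cO^\times$. Suppose not. Theorem \ref{null}, applied to $U^\sharp$ on the reflected ball, gives $X\in\B$ and a unit vector $x$ with $U(X)x=0$. Choose $r$ with $\|X\|<r<1$, put $s:=\sqrt{1-r^2}$, and let
$$ W:=\begin{pmatrix}I\\0\end{pmatrix}\frac Xr\begin{pmatrix}rI&sI\end{pmatrix}=\begin{pmatrix}X&\frac srX\\0&0\end{pmatrix},\qquad \eta:=\begin{pmatrix}-sx\\rx\end{pmatrix},\qquad u:=\begin{pmatrix}0\\x\end{pmatrix}. $$
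Then $(W,\eta,u)$ is a $2$-triple. For $A\in\cO$, the upper right corner of $A(W)$ is $\frac sr(A(X)-A(0)I)$. So the functional of this triple is
$$ \psi(A)=\frac1rA(0)-\frac{s^2}r\,x^*A(X)x . $$
Hence $\psi(AU)=A(0)U(0)/r$ for every $A\in\cO$. By \eqref{defectL}, $T^\psi B=F\,T^\psi U$, and $(T^\psi U)(0)=\psi(U)=1/(r\delta)$. Now \eqref{weak} and Lemma \ref{splice} give
$$ \frac1r\leq[F\,T^\psi U]_p=[T^\psi B]_p\leq[B]_p\leq1, $$
a contradiction.

So $\Sing(B)=\Sing(F)$. By Theorem \ref{null}, two functions with the same variety differ by a zero-free right factor, and uniqueness follows from Corollary \ref{extremal}(2). The last statement follows from Theorem \ref{null} and Corollary \ref{extremal}(1).
\end{proof}

\begin{cor}
Let $F,Q\in\cO$ and suppose that $G=FQ$ is bounded and non-zero. Then $F$ has the same variety as some bounded function. If $F$ is itself bounded, then $Q=a^{-1}b$ with $a,b\in H^\infty$ and $a$ zero-free.
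\end{cor}

\begin{proof}
The first claim is Theorem \ref{divisor} with $p=\infty$. If $F$ is bounded, write $F=BF_1$ and $G=BG_1$ with $F_1,G_1\in H^2$ and $F_1\in\cO^\times$. Adding majorants gives $F_1F_1^*+G_1G_1^*\leq C\re H$ with $H(0)=1$. Take $c$ as in Corollary \ref{majorant}, and put $a:=(1-c)F_1$ and $b:=(1-c)G_1$.
\end{proof}

\section{NC Blaschke-Singular-Outer factorization}\label{sec:bso}

By a \emph{disk} in $\B$ we mean a holomorphic map $\varphi:\D\to\B_m$ with $m<\infty$. We use the following facts about the classical Smirnov class $N^+$ \cite[Chapters 2 and 3]{Duren}. It is an algebra containing $H^2(\D)$ and the reciprocals of outer functions. A non-zero analytic function with non-negative real part is outer. If $f\in N^+$ is non-zero and its inner factor is divisible by the inner function $\theta$, then
\begin{equation}\label{jensen}
\log|f(0)|\leq\log|\theta(0)|+\int\log|f|,
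\end{equation}
where the integral is taken with respect to normalized arc length on the circle.

\begin{defn}
The \emph{NC Smirnov class} $\cN$ consists of all $Q\in\cO$ such that the entries of $(R_\beta^*Q)\circ\varphi$ lie in $N^+$ for every word $\beta$ and every disk $\varphi$. A function $S\in H^2$ is \emph{singular inner} if it is zero-free and $(2,\cN)$-extremal. A function $O\in H^2$ is \emph{outer} if it is zero-free and $\det(O\circ\varphi)$ is a classical outer function for every disk $\varphi$.
\end{defn}

\begin{lemma}\label{Nplus}
The class $\cN$ is an admissible algebra containing $H^2$. If $O$ is outer, then $O^{-1}\in\cN$.
\end{lemma}

\begin{proof}
The class is invariant under the $R_\beta^*$ by definition, and it is an algebra by \eqref{leibR}. Let $G\in H^2$. By \eqref{shiftbound}, $[R_\beta^*G]_2<\infty$. Proposition \ref{smirnov} and Corollary \ref{majorant} then give
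$$ R_\beta^*G=(1-c')^{-1}\,b\,(1-c)^{-1}, $$
with $b$ bounded and $c,c'$ contractive and vanishing at $0$. The matrix function $(I-c\circ\varphi)^{-1}$ has positive real part, so its entries lie in $N^+$ by polarization. The same holds for $c'$. Hence $G\in\cN$. In particular $H^\infty\subseteq\cN$, and $\cN$ is admissible.

If $O$ is outer and $Q:=O^{-1}$, the entries of $Q\circ\varphi$ lie in $N^+$ by Cramer's rule. For $\beta\neq\emptyset$, \eqref{leibR} applied to $OQ=1$ gives
$$R_\beta^*Q=\hat Q_\beta-Q\sum_{\mu\nu=\beta}\hat Q_\nu R_\mu^*O .$$
So $Q\in\cN$.
\end{proof}

\begin{lemma}\label{outer}
Let $O\in H^2$. If there are $Q_n\in\cN$ with $OQ_n\to1$ in $H^2$, then $O$ is outer.
\end{lemma}

\begin{proof}
Put $u_n:=OQ_n$ and $\epsilon_n:=\|u_n-1\|_2$. For $r<1$ and large $n$, $\Phi_ru_n$ is invertible in $H^\infty$, so $\Phi_r(O^{-1})=(\Phi_rQ_n)(\Phi_ru_n)^{-1}\in H^\infty$. Thus $O$ is zero-free.

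By Corollary \ref{majorant}, $(u_n-1)(u_n-1)^*\leq\epsilon_n^2\re H_n$, where the Schwarz lemma gives $\|H_n(Z)\|\leq\frac{1+\|Z\|}{1-\|Z\|}$. Let $\varphi:\D\to\B_m$ be a disk. The function $\tr\re H_n\circ\varphi$ is harmonic, and its value at $0$ is bounded independently of $n$. So the entries of $u_n\circ\varphi-I$ tend to $0$ in $H^2(\D)$. Put $f_n:=\det(u_n\circ\varphi)$. Then $f_n(0)\to1$. By the arithmetic-geometric mean inequality and the concavity of the logarithm,
$$ \int\log|f_n|\leq\frac m2\log\int\frac1m\tr\big((u_n\circ\varphi)(u_n\circ\varphi)^*\big)\longrightarrow0 . $$
Now $f_n=\det(O\circ\varphi)\det(Q_n\circ\varphi)$, and both factors lie in $N^+$. So \eqref{jensen} applies to $f_n$, with $\theta$ the inner factor of $\det(O\circ\varphi)$. Letting $n\to\infty$ gives $|\theta(0)|\geq1$, and $\theta$ is constant.
\end{proof}

\begin{thm}[NC Blaschke-Singular-Outer factorization]\label{BSO}
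Every non-zero $F\in H^p$, $p\in\{2,\infty\}$, factors as
$$ F=B\cdot S\cdot O, $$
where $B$ is $p$-Blaschke, $S$ is singular inner and $O$ is outer. The factors are unique up to unimodular constants. Moreover $\Sing(B)=\Sing(F)$ and $\|O\|_2\leq\|SO\|_2\leq\|F\|_p$.
\end{thm}

\begin{proof}
Write $F=BG$ as in Proposition \ref{riesz}. Since $G$ is zero-free, $\Sing(B)=\Sing(F)$. Apply Theorem \ref{szego} to $G$, with exponent $2$ and $\cC=\cN$, and put $O:=U^{-1}$. By part (1) of that theorem, $O\in H^2$ and $\|O\|_2\leq\|G\|_2$. By part (2) and Lemma \ref{outer}, $O$ is outer. Hence $U\in\cN$ by Lemma \ref{Nplus}, and Corollary \ref{extremal}(3) shows that the zero-free function $S:=GU$ is singular inner. This proves existence and the norm estimates.

Suppose that $B_1S_1O_1=B_2S_2O_2$. The products $S_iO_i$ are zero-free, so by Proposition \ref{riesz} we may assume that $B_1=B_2$. Then $S_2=S_1Q$ with $Q=O_1O_2^{-1}$. Both $Q$ and $Q^{-1}$ lie in $\cN$ by Lemma \ref{Nplus}. By Corollary \ref{extremal}(2), $Q$ is a unimodular constant.
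\end{proof}

For the Fock space, the factors of a polynomial were identified in \cite{JMS-rat}. The same description is valid on every ball.

\begin{cor}\label{poly}
Let $F$ be a non-zero NC polynomial. Then its singular factor is constant, and its outer factor $O$ is a polynomial with $\deg O\leq\deg F$. In particular, its Blaschke factor is an NC rational function.
\end{cor}

\begin{proof}
By Theorem \ref{szego}(3), the zero-free factor $G$ of Proposition \ref{riesz} is a polynomial of degree $N\leq\deg F$. It suffices to show that $G$ is outer. For $Z\in\B_m$, the polynomial $\lambda\mapsto\det G(\lambda Z)/G(0)^m$ has no zeroes in $\overline\D$. So it is a product of at most $mN$ factors $1-a\lambda$ with $|a|<1$. Hence the branch of $\log(\det G/G(0)^m)$ on $\B_m$ that vanishes at $0$ has imaginary part at most $mN\pi/2$ in modulus. For any disk $\varphi$, a small positive power of $\det(G\circ\varphi)/G(0)^m$ therefore has positive real part, and so $\det(G\circ\varphi)$ is outer.
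\end{proof}

\section{The NC Blaschke condition}\label{sec:cond}

An \emph{associate} of $F\in\cO$ is a function $UFV$ with $U,V\in\cO^\times$. At each finite level, the determinants of associates have the same zero divisor. If $F(0)\neq0$, define the \emph{height} of $F$ by
$$ h(F):=\inf\Big\{\log\frac{\|F'\|_\infty}{|F'(0)|}\ \Big|\ F'\text{ an associate of }F\Big\}\in[0,\infty]. $$
For $d=1$ this is the sum of $\log(1/|a|)$ over the zeroes $a$ of $F$. By Corollary \ref{majorant},
\begin{equation}\label{h2}
h(F)\leq\log\big(\|F\|_2/|F(0)|\big).
\end{equation}

\begin{thm}\label{blaschkecond}
Let $F_1,F_2,\ldots\in\cO$ be non-zero at the origin.
\begin{enumerate}
\item $h(F_1F_2)\geq h(F_1)+h(F_2)$.
\item If $G=F_1\cdots F_n\in H^2$ and $F_k(Z^{(k)})$ is not invertible for some points $Z^{(k)}\in\B$, then
$$|G(0)|\leq\|G\|_2\prod_{k=1}^n\|Z^{(k)}\|.$$
\item The condition $\sum_kh(F_k)<\infty$ is necessary and sufficient for the existence of a $G\in H^\infty$ with $G(0)\neq0$ that, for every $n$, has the form $F_1'\cdots F_n'G_n$, with $F_k'$ an associate of $F_k$ and $G_n\in\cO$. When it holds, $G$ can be chosen so that the zero divisor of $\det G$ at each finite level is the sum of those of the $\det F_k$.
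\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $G=UF_1F_2V$ be an associate with $\|G\|_\infty=1$. (If there is none, the left side is infinite.) Theorem \ref{divisor}, applied to $UF_1$, gives an $\infty$-Blaschke function $B=UF_1V_1$ with $V_1\in\cO^\times$. It also gives $G=BQ$ with $\|Q\|_2\leq1$. Here $Q=V_1^{-1}F_2V$ is an associate of $F_2$. By \eqref{h2},
$$ -\log|G(0)|=-\log|B(0)|-\log|Q(0)|\geq h(F_1)+h(F_2). $$

(2) Let $b$ be non-constant, with $\|b\|_\infty\leq1$ and $a:=b(0)>0$. Then $a<1$, and $c:=(a-b)(1-ab)^{-1}$ is contractive and vanishes at $0$. We have
\begin{equation}\label{mobius}
b=(a-c)(1-ac)^{-1},\qquad 1-b=(1-a)(1+c)(1-ac)^{-1}.
\end{equation}
If $b(Z)$ is not invertible, then $a$ lies in the spectrum of $c(Z)$, and so $a\leq\|Z\|$. Applying this to the normalized bounded associates of $F_k$ gives $h(F_k)\geq-\log\|Z^{(k)}\|$. Now use (1) and \eqref{h2}.

(3) If $G$ exists, then $\sum_{k\leq n}h(F_k)\leq h(G)<\infty$ for all $n$, by (1). Conversely, if the series converges, choose associates $b_k$ with $\|b_k\|_\infty\leq1$, $b_k(0)>0$ and $\sum(1-b_k(0))<\infty$. By \eqref{mobius},
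$$ \|I-b_k(Z)\|\leq(1-b_k(0))\frac{1+\|Z\|}{1-\|Z\|}, $$
which is also true for constant $b_k$. So $G:=b_1b_2\cdots$ converges in $\cO$ to a contractive function. Its tails $G_n$ tend to $1$ uniformly on each $r\B$, and the statement about divisors follows.
\end{proof}

Part (2) has no counterpart for commuting variables. On the Euclidean ball of $\C^d$, the polynomial $\prod_{j=1}^d(r-z_j)$ has $d$ factors that vanish at distance $r<1$ from the origin, and its value at $0$ is $r^d$. The inequality would force its supremum to be at least $1$. But the supremum is at most $(r+d^{-1/2})^d$, which tends to $0$ as $d\to\infty$.

\section{Examples}\label{sec:examples}

\subsection{Homogeneous polynomials and linear forms}

A homogeneous polynomial $P$ of degree $k$ with $\|P\|_p=1$ is $p$-Blaschke. Indeed, the average of $e^{-ikt}(PQ)(e^{it}z)$ over $t$ is $Q(0)P$, and the norms are rotation invariant.

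Let $\ell$ be a linear form with $\|\ell\|_\infty=1$. A linear functional on an operator space has the same norm at every level, so $\ell(\zeta)=1$ for some $\zeta$ in the closure of $\B_1$. By Corollary \ref{majorant},
\begin{equation}\label{slice}
\|\lambda\mapsto G(\lambda\zeta)\|_{H^2(\D)}\leq\|G\|_2 .
\end{equation}
If $\theta$ is a classical inner function, then $\|\theta(\ell)\|_\infty\leq1$ by von Neumann's inequality. Together with \eqref{slice} and the classical extremal properties, this shows that $\theta(\ell)$ is $p$-Blaschke when $\theta$ is a Blaschke product, and singular inner when $\theta$ is singular inner. So all three kinds of factors occur on every ball.

For $0<r<1$, the associate $(r-\ell)(1-r\ell)^{-1}$ and the zero $r\zeta$ show that $h(r-\ell)=\log(1/r)$. Thus Theorem \ref{blaschkecond}(2) is sharp. For arbitrary affine factors $F_k=r_k-\ell_k$ of this kind, the condition in Theorem \ref{blaschkecond}(3) is the classical one, $\sum(1-r_k)<\infty$.

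\subsection{The NC bidisk}

\begin{eg}\label{sharp}
On the NC bidisk put $\ell:=(z_1+z_2)/2$ and $m:=(z_1-z_2)/2$. Then $\ell$ is $\infty$-Blaschke. At every point, $\ell^*\ell+m^*m=\frac12(Z_1^*Z_1+Z_2^*Z_2)\leq I$, so that $\sum_{k\geq0}\|\ell m^kx\|^2\leq\|x\|^2$ for every vector $x$. By the Cauchy--Schwarz inequality, $\|\ell f(m)\|_\infty\leq\|f\|_{H^2(\D)}$ for $f\in H^2(\D)$. Combining this with Corollary \ref{extremal}(1) and with \eqref{slice} for $\zeta=(1,-1)$, we obtain
$$ \|\ell\, f(m)\|_\infty=\|f(m)\|_2=\|f\|_{H^2(\D)} . $$
So the estimate in Theorem \ref{divisor} is attained, and the quotient of a bounded function by its Blaschke factor can be unbounded.

No other divisor does better. Suppose that $B'\in H^\infty$ has the same variety as $\ell$, and that every bounded function vanishing on it lies in $B'H^\infty$. Then $\ell=B'Q_0$ with $Q_0$ bounded and zero-free, and $Q_0f(m)$ is bounded for every $f\in H^2(\D)$. Restricting to the line through $(1,-1)$, we would get a non-zero function multiplying $H^2(\D)$ into $H^\infty(\D)$, which is impossible.
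\end{eg}

\subsection{The Fock space}\label{sec:fock}

Let $F^2_d$ denote the Fock space of power series with square-summable coefficients. For the column ball, $\sum Z_j^*Z_j<I$, we have $H^2=F^2_d$ isometrically. To see this, let $(Z,y)$ be a $2$-pair. The row contraction $(Z_1^*,\dots,Z_d^*)$ dilates to a row isometry $V$ whose adjoints $V_j^*$ extend the $Z_j$ \cite{Pop-dil}. Then $V_j^*y=0$, so the vectors $V^\alpha y$ are pairwise orthogonal, and $\|y^*G(Z)\|\leq\|G\|_{F^2_d}$. The reverse inequality follows from the $2$-pairs given by $Z_j=rR_j^*$ on $F^2_d$ and $y=1$.

The row and column balls have the same algebra $\cO$, because on both the supremum norm of a homogeneous polynomial is its Fock norm. The theorem of \cite{JMS} writes a non-zero $F\in F^2_d$ as $B_0S_0F_0$. Here $B_0$ is an isometric left multiplier whose range consists of all functions in $F^2_d$ vanishing on its variety in the row ball, and $S_0F_0$ has empty variety there. So $S_0F_0\in\cO^\times$ by Theorem \ref{null}. If $Q\in\cO$ and $B_0Q\in F_d^2$, then $B_0Q$ lies in the range of $B_0$, and
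$$\|B_0Q\|_{F^2_d}=\|Q\|_{F^2_d}\geq|Q(0)|.$$
Thus $B_0$ is $2$-Blaschke for the column ball. It is also $\infty$-Blaschke for the row ball, whose supremum norm is the left multiplier norm. By the uniqueness in Proposition \ref{riesz}, our Blaschke factor is $B_0$ in both cases. The factors $S_0$ and $F_0$ are the inner and outer factors of $B_0^{-1}F$ in the sense of \cite{AP,DP}. By Lemma \ref{outer}, the cyclic vector $F_0$ is outer in our sense on the column ball.

\section{Outlook}

Theorem \ref{divisor} places every bounded function vanishing on $\Sing(B)$ in $BH^2$. For the Bergman space, Aleman, Richter and Sundberg \cite{ARS} went beyond contractive division and proved that a zero-based invariant subspace is generated by its extremal function. The algebra $H^\infty(\B)$ has a canonical weak-$*$ topology \cite{SS2}, so the analogous question makes sense here.

\begin{quest}
If $B$ is $\infty$-Blaschke, is $BH^\infty$ weak-$*$ dense in $B\cO\cap H^\infty$?
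\end{quest}

Our outer functions are defined through analytic disks. Zero-free polynomials are outer by Corollary \ref{poly}, and they are weak-$*$ cyclic by \cite{ST}.

\begin{quest}
Under what regularity assumptions is a bounded outer function weak-$*$ cyclic?
\end{quest}

The splicing lemma uses both properties in \eqref{ruan}, and a general matrix convex domain need not have the first of them.

\begin{quest}
Is there a canonical zero divisor on every bounded free spectrahedron, perhaps with bounded instead of contractive division?
\end{quest}

\end{document}
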